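\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\cdisc}{\overline{\mathbb{D}}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[Global Bifurcation of Capillary Waves on a Droplet]
{A Short Proof of Global Bifurcation for Capillary Waves on a 2D Droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moon and Wu that global curves of
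rotating capillary waves, with $m$-fold and reflection symmetry, bifurcate from
a circular drop of irrotational fluid. The problem is treated as a fixed point
equation in the algebra $H^1(\T)$. Apart from abstract bifurcation theory, the
proof rests on one explicit inequality, which comes from the maximum principle
and Parseval's identity. The inequality is invariant under dilations, and this
makes an estimate of the wave speed unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns steady motions of a planar drop of incompressible,
irrotational fluid, with surface tension $\sigma>0$ and without gravity. Suppose
that the shape of the drop rotates with angular velocity $c$. The Euler equations
then reduce to finding a Jordan domain $\CD\subset\R^2$, a potential $\varphi$
and a constant $Q$ with
\begin{align}
\Delta\varphi&=0 &&\text{in }\CD,\label{eq:harm}\\
\big(c(-y,x)-\nabla\varphi\big)\cdot\nu&=0 &&\text{on }\partial\CD,\label{eq:kin}\\
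-c(-y,x)\cdot\nabla\varphi+\tfrac12|\nabla\varphi|^2+\sigma\kappa&=Q
&&\text{on }\partial\CD.\label{eq:dyn}
\end{align}
Here $\nu$ is the outer normal. The curvature $\kappa$ is positive for a disc,
as in \cite[Section 2]{MW}.

The corresponding problem on a fluid layer is classical. Levi-Civita \cite{LC}
took the logarithm of a conformal derivative as the unknown. Crapper \cite{Cra}
found explicit capillary waves, which Okamoto \cite{Oka} studied in
Levi-Civita's variables. Large waves are usually obtained by global bifurcation,
and the analytic theory of Dancer and Buffoni--Toland \cite{Dan,BT,CSV} produces
curves of them. Surface tension often allows the equations to be put in the form
``identity plus compact''; see Ambrose--Strauss--Wright \cite{ASW} and
Wahl\'en--Weber \cite{WW}.

For drops, the linear theory is due to Rayleigh \cite{Ray}. Nonlinear rotating
waves were computed by Dyachenko \cite{Dya} and Chernyavsky--Dyachenko
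\cite{CD}. Moon and Wu \cite{MW} proved that they exist and form global curves.
Since then, La Scala \cite{LS} has studied local bifurcation in the Craig--Sulem
formulation, and Zhang, Zhang and Zhu \cite{ZZZ} have developed a global theory
for drops with vorticity. Our purpose is to give a simpler proof of the main
theorem of \cite{MW}.

Let $\disc$ be the unit disc and $\T$ its boundary. We regard functions on $\T$
as functions of $\al\in\R/2\pi\mathbb Z$, write $d$ for the distance in this
variable, and write $\av{g}$ for the mean of $g$ over $\T$. Fix $\beta\in(0,1)$.
A \emph{drop} is a pair $(W,c)\in C^{2,\beta}(\cdisc)\times\R$ with two
properties. First, $W$ is holomorphic in $\disc$ and injective on $\cdisc$, with
$W'\ne0$ on $\cdisc$ and $W(0)=0<W'(0)$. Second,
\eqref{eq:harm}--\eqref{eq:dyn} hold on $\CD=W(\disc)$ for some
$\varphi\in C^{2,\beta}(\overline\CD)$ and $Q\in\R$. A drop is
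\emph{$m$-symmetric} if
\[
W(e^{2\pi i/m}w)=e^{2\pi i/m}W(w),\qquad W(\overline w)=\overline{W(w)}.
\]
The chord-arc constant of $W$ is
\[
\CA(W)=\sup_{\al_1\ne\al_2}
\frac{d(\al_1,\al_2)}{|W(e^{i\al_1})-W(e^{i\al_2})|}.
\]

\begin{thm}[Moon--Wu]\label{thm:main}
Let $\sigma>0$ and $\beta\in(0,1)$, and let $m\ge2$ and $k\ge1$ be integers. Put
$n=mk$, and let $c_*=\pm\sqrt{n-1/n}$ with either sign. There is a continuous
curve $(W_s,c_s)$, $s\in\R$, of $m$-symmetric drops, with a real analytic
reparametrization near each of its points, such that
\[
W_s(w)=\sigma^{1/3}\big(w+s\,w^{n+1}\big)+O(s^2),\qquad c_s=c_*+O(s^2)
\qquad\text{as }s\to0,
\]
and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\|W_s\|_{C^1(\T)}\to\infty$ as $|s|\to\infty$;
\item $\CA(W_s)\to\infty$ as $|s|\to\infty$;
\item $(W_s,c_s)$ is periodic in $s$.
\end{enumerate}
\end{thm}

\begin{rmk}\leavevmode
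\begin{enumerate}
\item This is \cite[Theorem 1.1]{MW}, with
$\tilde x+i\tilde y=W_s(e^{i\al})$. Local uniqueness and $n$-fold symmetry are
included in Theorem \ref{thm:global} below. The boundaries are real analytic by
Theorem \ref{thm:analytic}.

\item The problem is invariant under the dilations
$(W,c,Q)\mapsto(\lambda W,\lambda^{-3/2}c,\lambda^{-1}Q)$. The theorem prescribes
neither $Q$ nor the size of the drop, so a normalization has to be chosen. We
first prove a version for a general normalization, in which (a) is replaced by
blow-up of the dilation invariant quantity
\begin{equation}\label{eq:Ephys}
E=\|W'\|_{L^\infty(\T)}^3\Big(\frac{c^2}{\sigma}+\av{|W'|^{-3}}\Big).
\end{equation}
Theorem \ref{thm:main} follows by holding the second factor constant. Thus (a)
records a degeneration that no rescaling can remove. The normalizations
$c=c_*$ and $Q=\sigma$ are treated in Corollary \ref{cor:other}. The second is
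the one used in the proof in \cite{MW}, and for it we must allow $|c|$ to be
unbounded; see Remark \ref{rmk:speed}.

\item As in \cite{MW}, we do not decide which alternative occurs. Nor do we
pursue the later refinements, described in \cite[Section 1]{ZZZ}, that use norms
weaker than $C^1$.
\end{enumerate}
\end{rmk}

Moon and Wu work with a quasilinear equation for $W$, obtained by a Cauchy
projection. They establish its Fredholm property through commutators and the
inversion of a Toeplitz operator. They obtain compactness and the $C^1$
criterion from three applications of a quantitative Kellogg--Warschawski
theorem. None of these steps is needed here.

We start from the fixed point equation for $\log|W'|$. This is the irrotational
case of the equation of Zhang, Zhang and Zhu \cite[(3.3)]{ZZZ}, whose paper is
the closest to ours. They study it at fixed area in H\"older spaces, using
Schauder estimates and shape derivatives. Their blow-up alternative either
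contains $|c|$ or, after a separate analysis of fast waves, uses a
$C^{1,\gamma}$ norm with $\gamma>1/2$.

Three observations shorten the argument. First, the potential is an explicit
function of $W$, as in \cite{MW}. The equation can therefore be posed in the
algebra $H^1(\T)$, where it requires no elliptic regularity theory. Second, the
$H^1$ norm of a solution is bounded directly by a power of $E$ (Lemma
\ref{lem:bound}), and this is the only a priori estimate we use. Third, the size
of the drop can be chosen after the curve has been constructed, in such a way
that $c$ stays bounded. As in \cite{CSV,WW}, we also disregard
self-intersections during the continuation. Stopping at the first one then gives
(a) and (b) as separate limits.

Section \ref{sec:coord} derives the equation, and Section \ref{sec:form} gives
its mapping properties. Sections \ref{sec:local} and \ref{sec:global} construct
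the local and global curves. Section \ref{sec:reg}, which is not needed for
Theorem \ref{thm:main}, treats the analyticity of the boundary.

\section{Conformal Coordinates}\label{sec:coord}

Write $\|g\|_p=\av{|g|^p}^{1/p}$, and let $\Lambda$ be the Fourier multiplier
$e^{ij\al}\mapsto|j|e^{ij\al}$. For an integer $l\ge1$, let $\dot H^l$ be the
space of real functions of mean zero in the Sobolev space $H^l=H^l(\T)$. We
give $\dot H^1$ the norm $\|u\|=\|u_\al\|_2=\|\Lambda u\|_2$. For real
$g\in H^1$, the function
\[
Sg(w)=\hat g_0+2\sum_{j\ge1}\hat g_jw^j
\]
is holomorphic in $\disc$ and continuous on $\cdisc$. On $\T$ it satisfies
$\Rea Sg=g$ and $\partial_r\Rea Sg=\partial_\al\Ima Sg=\Lambda g$.

Given $u\in\dot H^1$, define on $\cdisc$
\begin{equation}\label{eq:Z}
Z(w)=Z_u(w)=\int_0^w e^{Su(\zeta)}\,d\zeta,\qquad
\Psi=\tfrac12|Z|^2-\tfrac12\Rea S\big(|Z|^2\big).
\end{equation}
Then $Z'$ has no zeros, $Z'(0)=1$, and $|Z'|=e^u$ on $\T$. Since
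$Z|_\T\in H^2$, the function $\Psi$ is in $C^1(\cdisc)$, and it vanishes on $\T$.
On $\T$ we put
\begin{equation}\label{eq:BG}
B=\partial_r\Psi=\Rea\big(\overline Z\,wZ'\big)-\tfrac12\Lambda|Z|^2,\qquad
G(u)=\tfrac12\big(e^u|Z|^2-e^{-u}B^2\big).
\end{equation}
These definitions do not require $Z$ to be injective. The map $W$ of any drop
equals $RZ_u$, with $R=W'(0)$ and $u=\log|W'/R|$ on $\T$, because $\log(W'/R)$
is holomorphic and vanishes at $0$.

\begin{lemma}\label{lem:equiv}
Let $R>0$, and suppose that $W=RZ_u$ is injective and of class $C^2$ on
$\cdisc$. Then \eqref{eq:harm}--\eqref{eq:dyn} have a solution
$\varphi\in C^1(\overline\CD)$ on $\CD=W(\disc)$ if and only if
\begin{equation}\label{eq:scalar}
1+\Lambda u=q\,e^u+\om^2G(u),\qquad\text{where }\quad
\om=c\sqrt{R^3/\sigma},\quad q=QR/\sigma.
\end{equation}
If $u$ is smooth, then $\varphi$ is smooth on $\overline\CD$.
\end{lemma}

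\begin{proof}
Let $\Phi=\frac12R^2S(|Z|^2)\circ W^{-1}$, which is holomorphic in $\CD$. Put
\[
\varphi=c\Ima\Phi,\qquad
\psi=R^2\,\Psi\circ W^{-1}=\tfrac12(x^2+y^2)-\Rea\Phi .
\]
The Cauchy--Riemann equations give
$c(-y,x)-\nabla\varphi=c(-\psi_y,\psi_x)$. As $\psi=0$ on $\partial\CD$, this
vector is tangent to $\partial\CD$ and has length $|cRe^{-u}B|$ there. So
$\varphi$ solves the Neumann problem \eqref{eq:harm}--\eqref{eq:kin}, whose
solution is unique up to a constant. It is smooth if $u$ is.

The tangent $W_\al=iRe^{i\al}e^{Su}$ has length $Re^u$ and argument
$\frac\pi2+\al+\Ima Su$. Hence $\kappa=R^{-1}e^{-u}(1+\Lambda u)$. Completing
the square in \eqref{eq:dyn} turns that condition into
\[
\tfrac12c^2R^2\big(e^{-2u}B^2-|Z|^2\big)+\sigma R^{-1}e^{-u}(1+\Lambda u)=Q .
\]
Multiplication by $Re^u/\sigma$ gives \eqref{eq:scalar}.
\end{proof}

\section{Formulation as a Fixed Point Problem}\label{sec:form}

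Following \cite{ZZZ}, we determine $q$ by taking the mean of \eqref{eq:scalar},
and then invert $\Lambda$ on functions of mean zero. Set
\begin{equation}\label{eq:K}
q(u,\om)=\frac{1-\om^2\av{G(u)}}{\av{e^u}},\qquad
K(u,\om)=\Lambda^{-1}\big(q(u,\om)e^u+\om^2G(u)-1\big).
\end{equation}
Then \eqref{eq:scalar} holds exactly when $q=q(u,\om)$ and
\[
F(u,\om):=u-K(u,\om)=0 .
\]

\begin{lemma}\label{lem:map}
For each $l\ge1$, the map $K:\dot H^l\times\R\to\dot H^{l+1}$ is real analytic
and bounded on bounded sets. It commutes with translations of $\al$ and with the
reflection $\al\mapsto-\al$.
\end{lemma}

\begin{proof}
The space $H^l$ is a Banach algebra on which $S$ is bounded. Hence $e^{\pm u}$
and $Z'=e^{Su}$ are analytic functions of $u$ with values in $H^l$, bounded on
bounded sets. The same holds in $H^{l+1}$ for $Z|_\T$, which is the primitive of
$ie^{i\al}Z'$ with mean zero, and so also for $|Z|^2$. By \eqref{eq:BG} it holds
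in $H^l$ for $B$ and $G$. Jensen's inequality gives $\av{e^u}\ge1$, and
$\Lambda^{-1}$ gains one derivative. This proves the first assertion.

Replacing $u(\al)$ by $u(\al+\theta)$ or by $u(-\al)$ replaces $Z(w)$ by
\begin{equation}\label{eq:sym}
e^{-i\theta}Z(e^{i\theta}w)\qquad\text{or by}\qquad\overline{Z(\overline w)} .
\end{equation}
Thus $|Z|$, $\Psi$, $B$ and $G$ undergo the same change of variable as $u$, and
$q$ is unchanged.
\end{proof}

For $N\ge2$, let $X_N$ consist of the even $2\pi/N$-periodic functions in
$\dot H^1$. By \eqref{eq:sym}, $u\in X_N$ if and only if $Z_u$ is
$N$-symmetric.

\begin{cor}\label{cor:map}
The map $F:X_N\times\R\to X_N$ is real analytic, and $D_uF$ is everywhere
Fredholm of index zero. Closed bounded subsets of $F^{-1}(0)$ are compact. Every
zero of $F$ is smooth, and along a continuous (or analytic) curve of zeros, $Z_u$
varies continuously (or analytically) in $C^{2,\beta}(\cdisc)$.
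\end{cor}

\begin{proof}
The embedding $H^2\subset H^1$ is compact. By Lemma \ref{lem:map}, $D_uK$ is
therefore a compact operator on $X_N$, and $K$ takes bounded sets to precompact
sets. This gives the first two sentences. Iterating $u=K(u,\om)$ shows that a
zero lies in every $H^l$, and that a continuous (or analytic) curve of zeros is
so in every $H^l$. Finally, the $H^4(\T)$ norm of $Z_u$ controls its
$C^3(\cdisc)$ norm, as one sees from its Taylor series.
\end{proof}

\section{Local Bifurcation}\label{sec:local}

We use the Crandall--Rabinowitz theorem \cite{CR} in its analytic form
\cite[Theorem 8.3.1]{BT}.

\begin{thm}\label{thm:CR}
Let $X$ be a real Banach space, and let $F:X\times\R\to X$ be real analytic with
$F(0,\om)=0$ for all $\om$. Suppose that $L=D_uF(0,\om_0)$ is Fredholm of index
zero, that its kernel is spanned by $\xi\ne0$, and that
$D_\om D_uF(0,\om_0)\xi$ is not in its range. Let $\mu\in X^*$ satisfy
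$\mu(\xi)=1$. Then there is an analytic curve $(u(s),\om(s))$, $|s|<\eps$, of
zeros of $F$ with
\[
u(s)=s\xi+O(s^2),\qquad \mu(u(s))=s,\qquad \om(0)=\om_0 .
\]
It contains all zeros with $u\ne0$ in a neighborhood of $(0,\om_0)$.
\end{thm}

\begin{lemma}\label{lem:lin}
We have $F(0,\om)=0$, and for every $j\ge1$,
\begin{equation}\label{eq:lin}
D_uF(0,\om)\cos j\al=\frac{j-1/j-\om^2}{j+1}\,\cos j\al .
\end{equation}
\end{lemma}

\begin{proof}
Take $u=t\cos j\al$, so that $Su=tw^j$. Up to errors $O(t^2)$, formulas
\eqref{eq:Z}, \eqref{eq:BG} and \eqref{eq:K} give in turn
\begin{gather*}
Z=w+\frac{t\,w^{j+1}}{j+1},\qquad |Z|^2=1+\frac{2u}{j+1},\qquad
\Rea\big(\overline Z\,wZ'\big)=1+\frac{(j+2)u}{j+1},\\
B=1+\frac{2u}{j+1},\qquad G=\frac{ju}{j+1},\qquad q=1,\qquad
K=\Big(\frac1j+\frac{\om^2}{j+1}\Big)u .
\end{gather*}
Since $1-1/j=(j-1/j)/(j+1)$, the lemma follows.
\end{proof}

From now on $n=mk$ and $c_*$ are as in Theorem \ref{thm:main}. The half-period
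shift $\tau u=u(\cdot+\pi/n)$, also used in \cite{MW,ZZZ}, maps $X_n$ to itself
and commutes with $F$.

\begin{thm}\label{thm:local}
There is an analytic curve $(u(s),\om(s))$, $|s|<\eps$, of zeros of $F$ in
$X_n\times\R$, with $u(s)=s(n+1)\cos n\al+O(s^2)$, $\om(0)=c_*$ and
\begin{equation}\label{eq:mirror}
u(-s)=\tau u(s),\qquad \om(-s)=\om(s).
\end{equation}
It contains all zeros with $u\ne0$ in a neighborhood of $(0,c_*)$ in
$X_m\times\R$.
\end{thm}

\begin{proof}
Let $\xi=(n+1)\cos n\al$ and $\mu(u)=\frac2{n+1}\av{u\cos n\al}$. The numbers
$j-1/j$ are distinct. So by \eqref{eq:lin}, in either $X_n$ or $X_m$, the kernel
of $D_uF(0,c_*)$ is spanned by $\xi$, and the range lies in $\ker\mu$. Moreover
\[
\mu\big(D_\om D_uF(0,c_*)\xi\big)=-\frac{2c_*}{n+1}\ne0 .
\]
Theorem \ref{thm:CR} thus applies in both spaces. The two curves agree for small
$s$ by uniqueness, since $X_n\subset X_m$. Also $(\tau u(s),\om(s))$ is a zero
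with $\mu(\tau u(s))=-s$, so uniqueness gives \eqref{eq:mirror}.
\end{proof}

\begin{rmk}
If $\om^2\ne j-1/j$ for all positive multiples $j$ of $m$, then $D_uF(0,\om)$ is
injective on $X_m$, hence invertible. No bifurcation occurs at such a point.
\end{rmk}

\section{Global Bifurcation}\label{sec:global}

The continuation theorem of Dancer and Buffoni--Toland is also the one used in
\cite{MW}. We need it only for maps defined on the whole space. The following
is that case of \cite[Theorem 6]{CSV}; see also \cite[Theorem 9.1.1]{BT}.

\begin{thm}\label{thm:DBT}
In the setting of Theorem \ref{thm:CR}, suppose that $D_uF$ is Fredholm of index
zero at every zero of $F$, and that closed bounded subsets of $F^{-1}(0)$ are
compact. Then, after $\eps$ is decreased, the local curve extends to a
continuous curve $\Gamma(s)=(u(s),\om(s))$, $s\in\R$, of zeros of $F$, with a
real analytic reparametrization near each of its points. Either $\Gamma$ is
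periodic, or $\|u(s)\|+|\om(s)|\to\infty$ as $|s|\to\infty$.
\end{thm}

For our map $F$ on $X_n\times\R$, these hypotheses hold by Corollary
\ref{cor:map}. It remains to interpret the conclusion.

\subsection{A Bound on the Solution Set}

When $W=RZ_u$ and $\om=c\sqrt{R^3/\sigma}$, the quantity \eqref{eq:Ephys} is
independent of $R$ and equals
\[
E=M^3\big(\om^2+\av{e^{-3u}}\big),\qquad\text{where } M=\max_\T e^u .
\]

\begin{lemma}\label{lem:bound}
Every zero of $F$ satisfies $\|u\|+|\om|\le4E^{5/3}$.
\end{lemma}

\begin{proof}
By the maximum principle $|Z'|\le M$ in $\disc$. Hence $|Z|\le M$ and
$0\le\Delta\Psi=2|Z'|^2\le2M^2$. Since $\Psi=0$ on $\T$, comparison gives
$\frac12M^2(|w|^2-1)\le\Psi\le0$. Taking radial derivatives on $\T$, we find
\[
0\le B\le M^2 .
\]
Because $\av u=0$, both $M$ and $\av{e^{-3u}}$ are at least $1$. It follows that
$1\le M\le E^{1/3}$ and $|\om|\le E^{1/2}$. Also
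$M\|e^{-u}\|_2\le M\|e^{-u}\|_3\le E^{1/3}$, so that
\[
\om^2\|G(u)\|_2\le\tfrac12\om^2M^3\big(1+M\|e^{-u}\|_2\big)\le E^{4/3}.
\]
By \eqref{eq:K} and $\av{e^u}\ge1$, we get $|q|\le2E^{4/3}$. Finally
$\Lambda u$ is orthogonal to the constants, so \eqref{eq:scalar} yields
\[
\|u\|\le\|1+\Lambda u\|_2\le|q|M+\om^2\|G(u)\|_2\le3E^{5/3}.\qedhere
\]
\end{proof}

\subsection{The Global Curve of Drops}

A zero of $F$ does not specify the size of a drop. By a \emph{scale} we mean a
continuous function $R:X_n\times\R\to[0,\infty)$ that is analytic where it is
positive, with $R(\tau u,\om)=R(u,\om)$ and $R_0:=R(0,c_*)>0$. Given a scale, we
associate with $(u,\om)$ the pair
\begin{equation}\label{eq:phys}
W=R(u,\om)\,Z_u,\qquad c=\om\sqrt{\sigma/R(u,\om)^3},
\end{equation}
where $c$ is defined only if $R(u,\om)>0$.

\begin{thm}\label{thm:global}
For every scale there is a continuous curve $(W_s,c_s)$, $s\in\R$, of
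$n$-symmetric drops of the form \eqref{eq:phys}, with a real analytic
reparametrization near each of its points, such that:
\begin{enumerate}[label=(\roman*)]
\item $W_s=R_0(w+sw^{n+1})+O(s^2)$ and $c_s=c_*\sqrt{\sigma/R_0^3}+O(s^2)$ as
$s\to0$;
\item every noncircular $m$-symmetric drop close enough to $(W_0,c_0)$ is a
dilate of $(W_s,c_s)$ for some small $s\ne0$;
\item either $E\to\infty$ as $|s|\to\infty$, or $\CA(W_s)\to\infty$ as
$|s|\to\infty$, or the curve is periodic.
\end{enumerate}
\end{thm}

\begin{proof}
Extend the curve of Theorem \ref{thm:local} to a curve $\Gamma$ in
$X_n\times\R$ by Theorem \ref{thm:DBT}. Define $W_s$ and $c_s$ from $\Gamma(s)$
by \eqref{eq:phys}, and put
\[
\delta(s)=\inf_{\al_1\ne\al_2}
\frac{|W_s(e^{i\al_1})-W_s(e^{i\al_2})|}{d(\al_1,\al_2)}=\frac1{\CA(W_s)} .
\]
We have $\delta(0)>0$. The function $\delta$ is continuous, since
$|\delta(s)-\delta(t)|\le\|W_s'-W_t'\|_{L^\infty(\T)}$.

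Suppose that $\delta(s)>0$. Then $R(\Gamma(s))>0$ and $W_s(\T)$ is a Jordan
curve, traversed once. By the argument principle, $W_s$ takes in $\disc$ each
value inside this curve once, and no value outside it. Being an open map, it
takes in $\disc$ no value on the curve either. So $W_s$ is injective on
$\cdisc$, and $(W_s,c_s)$ is a drop by Lemma \ref{lem:equiv} and Corollary
\ref{cor:map}. That corollary also gives the required regularity in $s$.

Let $s_*$ be the first positive zero of $\delta$, with $s_*=\infty$ if there is
none. If $s_*=\infty$ and $\Gamma$ is periodic, then $\delta>0$ on $\R$, and we
have a periodic curve of drops.

In the remaining cases, keep $\Gamma$ for $s\ge0$ and redefine it for $s<0$ by
\eqref{eq:mirror}. This changes nothing near $s=0$, so $\Gamma$ is still a
continuous curve of zeros with local analytic reparametrizations. By
\eqref{eq:sym}, $\delta$ and $E$ are now even in $s$.

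If $s_*<\infty$, then $\delta>0$ on $(-s_*,s_*)$ and $\delta\to0$ at both ends.
Replacing $s$ by $s_*\tanh(s/s_*)=s+O(s^3)$ gives a curve of drops, defined on
$\R$, with $\CA(W_s)\to\infty$ as $|s|\to\infty$.

If $s_*=\infty$, the original curve was not periodic, so
$\|u(s)\|+|\om(s)|\to\infty$ as $s\to+\infty$. By Lemma \ref{lem:bound} and
evenness, $E\to\infty$ as $|s|\to\infty$. This proves (iii).

For (i), Theorem \ref{thm:local} gives $Z_{u(s)}=w+sw^{n+1}+O(s^2)$, while
$\om(s)$ and $R(\Gamma(s))$ are analytic and even near $0$. For (ii), write a
nearby noncircular $m$-symmetric drop as $W=W'(0)Z_u$. By Lemma \ref{lem:equiv}
it yields a zero $(u,\om)\in X_m\times\R$ of $F$ close to $(0,c_*)$, with
$u\ne0$. This zero lies on the local curve by Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:global} with the scale
\[
R(u,\om)^3=\sigma\,\frac{\om^2+\av{e^{-3u}}}{c_*^2+1}.
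\]
The drops are $m$-symmetric because $m$ divides $n$. Since $R_0^3=\sigma$, part
(i) gives the stated expansions. Moreover
\[
\|W_s'\|_{L^\infty(\T)}^3=R^3M^3=\frac{\sigma E}{c_*^2+1},
\]
so the three cases of (iii) give (a), (b) and (c).
\end{proof}

This scale never vanishes. Hence, when $s_*<\infty$ in the proof of Theorem
\ref{thm:global}, the boundaries converge smoothly to an immersed curve that
touches itself. Two other scales are of interest.

\begin{cor}\label{cor:other}
The curve in Theorem \ref{thm:global} can be normalized in either of the
following ways.
\begin{enumerate}[label=(\roman*)]
\item The speed is $c_s=c_*$ for all $s$. Then the curve is periodic, or
\[
\max\{\|W_s\|_{C^1(\T)},\,\CA(W_s)\}\to\infty\quad\text{as }|s|\to\infty.
\]
\item The Bernoulli constant is $Q=\sigma$ for all $s$, and
$(W_0,c_0)=(w,\sqrt\sigma\,c_*)$. Then the curve is periodic, or
\[
\max\{\|W_s\|_{C^1(\T)},\,\CA(W_s),\,|c_s|\}\to\infty\quad\text{as }|s|\to\infty.
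\]
\end{enumerate}
\end{cor}

\begin{proof}
Take $R^3=\sigma\om^2/c_*^2$ for (i), and $R=|q(u,\om)|$ for (ii). Along the
curve of drops $R>0$, so $\om$ keeps its sign in the first case and $q$ in the
second. Therefore $c=c_*$ in the first case, and $Q=\sigma q/R=\sigma$ in the
second. Now use Theorem \ref{thm:global}(iii), formula \eqref{eq:Ephys}, and the
inequality $1/|W'|\le\CA(W)$ on $\T$.
\end{proof}

\begin{rmk}\label{rmk:speed}
Theorem 5.2 of \cite{MW} states Corollary \ref{cor:other}(ii) without the term
$|c_s|$. We do not prove that statement, and as far as we can see the argument
in \cite{MW} also requires this term. The sets exhausting the domain there bound
$|c|$ as well as the Riemann map, and the subsequent curvature estimates depend
on $c$. Geometric bounds alone cannot control $c$, because waves of arbitrarily
high speed bifurcate from the unit disc; see also \cite[Section 1.4]{ZZZ}. The
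question does not arise in Theorem \ref{thm:main}, where $Q$ is free.
\end{rmk}

\section{Analyticity of the Free Boundary}\label{sec:reg}

Moon and Wu obtain analyticity from a hodograph transformation and Morrey's
regularity theorem. For drops it also follows from Lemma \ref{lem:map} and
translation invariance, in the spirit of Angenent's parameter trick \cite{Ang}.

\begin{thm}\label{thm:analytic}
If $F(u,\om)=0$, then $Z_u$ extends holomorphically across $\T$. In particular,
every drop has a real analytic boundary.
\end{thm}

\begin{proof}
By Lemma \ref{lem:map}, $V(v)=\partial_\al K(v,\om)$ is a real analytic vector
field on $\dot H^1$. The same lemma shows that $u$ is smooth and that each
translate $v(t)=u(\cdot+t)$ is a fixed point of $K(\cdot,\om)$. Hence
\[
\frac{dv}{dt}=\partial_\al v=V(v).
\]
Integral curves of an analytic vector field on a Banach space are analytic, by
Picard iteration in complex time. Evaluating $v(t)$ at $\al=0$ shows that $u$ is
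real analytic. Its Fourier coefficients therefore decay exponentially, so $Su$
and $Z_u$ are holomorphic in a larger disc.
\end{proof}

\end{document}
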